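\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LS}{\mathit{SOL}_{\mathit{LS}}}
\newcommand{\AP}{\mathit{SOL}_{\mathit{AP}}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dt}{\,\mathrm{d}\tau}

\title{Claws and Paths Suffice:\\ A Short Proof of the $2-\eps$ Approximation for Steiner Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Steiner Forest problem asks for a cheapest subgraph of an edge-weighted graph that connects given pairs of vertices. The approximation factor of $2$ due to Agrawal, Klein, and Ravi stood for more than three decades, until Ahmadi, Gholami, Hajiaghayi, Jabbarzade, and Mahdavi (FOCS'25) lowered it to $2-10^{-11}$. Gupta and Traub then simplified their approach and obtained $1.994$.

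In this paper, we give a short and self-contained proof that a deterministic polynomial-time algorithm achieves the factor $2-10^{-5}$. After growing moats, the algorithm applies two threshold rules: one buys trees on at most three terminals, and the other buys shortest paths. The proof needs no timed moat growing, no Borchers--Du theorem, and no submodular maximization.
\end{abstract}

\section{Introduction}

An instance of the Steiner Forest problem consists of an undirected graph $G=(V,E)$, edge costs $c:E\to\mathbb{R}_{\ge0}$, and a set of vertex pairs called \emph{demands}. An edge set is \emph{feasible} if it connects the two ends of every demand, and we seek a feasible set of minimum cost.

The Steiner Tree problem is the case in which all demands share a vertex. There, Zelikovsky~\cite{Zel93} went below the factor $2$ by adding trees on three terminals, and the best factor known today is $\ln4+\eps$~\cite{BGRS13}. For Steiner Forest, the primal-dual $2$-approximation of~\cite{AKR95,GW95} was first improved by Ahmadi, Gholami, Hajiaghayi, Jabbarzade, and Mahdavi~\cite{AGHJM25}, whose main theorem is a deterministic $(2-10^{-11})$-approximation. Gupta and Traub~\cite{GT25} gave a simpler proof, to our knowledge the simplest so far, and improved the factor to $1.994$.

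We prove the following statement from first principles. It implies the main theorem of~\cite{AGHJM25}. Its constant is weaker than that of~\cite{GT25}; our aim is the simplicity of the proof.

\begin{theorem}\label{thm:main}
Steiner Forest admits a deterministic polynomial-time $(2-10^{-5})$-approximation algorithm.
\end{theorem}

\paragraph{Relation to the earlier proofs.}
We keep the outline of the two earlier proofs and borrow several of their ideas. From~\cite{AGHJM25} come the extension of moats by a small budget, the distinction between single-edge and multi-edge sets, the attention to the longest-lived terminals of each optimal tree, the acceptance of a local move only when it gains by a margin, and autarkic pairs together with a threshold that makes them disjoint. From~\cite{GT25} come the continuous form of the budget rule and the idea of buying small trees whose gain is measured by the active sets they merge. The argument becomes shorter in four places.
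\begin{itemize}
\item Gupta and Traub contract only ``actively connected'' sets, and simulate a timed algorithm on the contracted instance. We observe that \emph{any} edge set can be completed using the forest already grown. The proof is the usual degree count of~\cite{GW95} (Lemma~\ref{lm:complete}).
\item They choose trees using $k$-restricted Steiner trees~\cite{BD97}, the Dreyfus--Wagner algorithm, and submodular maximization under a knapsack constraint. We use three terminals at a time and one threshold. This suffices because Zelikovsky's $5/3$ bound improves on trees that contain a long path (Lemma~\ref{lm:triples}).
\item They compute an optimal collection of autarkic pairs and triples. We take every set of demands with positive profit, and there is nothing to optimize (Lemma~\ref{lm:disjoint}).
\item We need to know very little about the optimal solution. One budget count (Lemma~\ref{lm:core-large}) isolates a constant fraction of it, and one number, $R$, decides which rule improves on that fraction.
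\end{itemize}

\paragraph{Other related works.}
Iterative rounding also gives the factor $2$~\cite{Jai01}. Greedy~\cite{GK15} and local search~\cite{GGK18} algorithms achieve larger constants. Planar graphs admit a PTAS~\cite{BHM11}, whose clustering step is a precursor of the budget rule.

\section{Algorithms and Intuition}

Algorithm~\ref{alg:main} is the whole algorithm. It first grows moats, allowing each to continue for a short while after its demands are met. It then builds two solutions. The notation in the pseudocode is explained informally below and defined in Sections~\ref{sec:moat}--\ref{sec:pairs}.

\begin{algorithm}[ht]
\caption{Main Algorithm, with $\eps=10^{-5}$ and $\beta=1/100$}
\label{alg:main}
\begin{algorithmic}[1]
\State Run Extended Moat Growing with parameter $\eps$ \Comment{Section~\ref{sec:moat}}
\State $P\gets\emptyset$ \Comment{Section~\ref{sec:local}}
\While{a set $K$ of two or three terminals has $\Phi(P)-\Phi(P\cup Q_K)>(1+\beta)\,c(Q_K)$}\label{line:while}
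  \State $P\gets P\cup Q_K$
\EndWhile
\State $\LS\gets P\cup\textsc{Complete}(P)$
\State $P'\gets\emptyset$ \Comment{Section~\ref{sec:pairs}}
\For{each nonempty set $D$ of demands with $2Y_D>\ell_D$}
  \State Add to $P'$ a shortest path for one demand of $D$
\EndFor
\State $\AP\gets P'\cup{}$(a $2$-approximate solution when the edges of $P'$ cost nothing)
\State \Return the cheaper of $\LS$ and $\AP$
\end{algorithmic}
\end{algorithm}

\subsection{Overview of Techniques}

\paragraph{Extension.}
Moat growing pays at most twice the total growth. This already beats the factor $2$ unless almost all growth comes from moats that cross the optimum exactly once. In that case, we look at the terminals of each optimal tree that stay active longest, which we call its \emph{core}. The budgets force a constant fraction of the growth to be due to cores.

\paragraph{Local Search.}
The potential $\Phi(P)$ bounds the cost of completing an edge set $P$ to a solution. It drops when $P$ joins moats that grow at the same time. We buy a cheapest tree $Q_K$ on a set $K$ of two or three terminals whenever the drop clearly exceeds its cost. This saves a constant fraction unless the trees spanning the cores are, on average, close to paths.

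\paragraph{Autarkic Pairs.}
If such a tree is close to a path, then for most of the time its core is split between just two moats, which cut the same set $D$ of demands. We detect this by comparing the growth $Y_D$ of the moats cutting exactly $D$ with the length $\ell_D$ of the longest demand in $D$. Buying one path for $D$ costs about $Y_D$ and lowers the optimum by about $Y_D$. A $2$-approximation for the remaining instance then saves this amount twice.

\section{Preliminaries}

\paragraph{Graph Notation.}
Let $n=|V|$, let $\dist$ be the shortest-path distance, and let $\delta(S)$ be the set of edges leaving $S\subseteq V$. We say that $S$ \emph{crosses} an edge set $F$ if $\delta(S)\cap F\ne\emptyset$, and that $S$ \emph{cuts} a vertex set if it contains some but not all of its elements.

\paragraph{Problem-Specific Notation.}
We assume that the instance is feasible and that each demand has two distinct ends, called \emph{terminals}. We write $\sep(S)$ for the set of demands cut by $S$. Fix an optimal solution $\OPT$ with as few edges as possible. It is a forest, and $C$ always denotes one of its trees. For $e\in\OPT$, let $D_e$ be the set of demands whose path in $\OPT$ uses $e$.

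\begin{lemma}\label{lm:single}
If $\delta(S)\cap\OPT=\{e\}$, then $\sep(S)=D_e\neq\emptyset$.
\end{lemma}
\begin{proof}
A demand is cut by $S$ exactly when its path has an odd number of edges in $\delta(S)$, that is, when it uses $e$. If $D_e$ were empty, we could delete $e$ from $\OPT$.
\end{proof}

\section{Extended Moat Growing}\label{sec:moat}

In this section, we describe the moat growing process, show how its forest completes any partial solution, and relate its growth to the optimum.

\subsection{Algorithm}

The process maintains a forest $H$, values $y_S$ for $S\subseteq V$, and a \emph{budget} for each component of $(V,H)$. Initially $H$ is empty and all numbers are zero. The word \emph{component} refers to $(V,H)$ unless we say otherwise.

A component $S$ is \emph{active} if it cuts a demand or has a positive budget. As time passes, every active component increases its \emph{growth} $y_S$ at unit rate. Meanwhile it earns budget at rate $\eps$ if it cuts a demand, and spends budget at unit rate otherwise. When an edge $e$ between two components becomes \emph{tight}, meaning $\sum_{S:e\in\delta(S)}y_S=c_e$, we add it to $H$, and the merged component receives both budgets. Simultaneous edges are handled one at a time. The process ends when no component is active, so the final $H$ is feasible.

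Fewer than $2n$ components ever appear, and each runs out of budget at most once. Hence there are $O(n)$ events, and the process takes polynomial time. The state \emph{at time $\tau$} is the state after all events of that moment, and $H_\tau$ is the forest at that time. From now on, $y$ denotes the final values, and a \emph{moat} is a set $S$ with $y_S>0$.

No edge is ever loaded beyond its cost, so every edge set $F$ satisfies
\begin{equation}\label{eq:load}
\sum_S|\delta(S)\cap F|\,y_S\le c(F),\qquad\text{with equality if }F\subseteq H.
\end{equation}
Let $Y$ be the total growth of the moats that cut a demand. Each of them crosses $\OPT$, and all other moats grow only by spending budget. Therefore
\begin{equation}\label{eq:Y}
Y\le c(\OPT)\qquad\text{and}\qquad\sum_Sy_S\le(1+\eps)Y.
\end{equation}

\subsection{Completing a Partial Solution}

\begin{definition}[Blocks and Potential]
The \emph{blocks} of an edge set $P$ at time $\tau$ are the connected components of $(V,H_\tau\cup P)$. A block is \emph{active} if it contains an active component. The \emph{potential} of $P$ is
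\[
\Phi(P)=2\int_0^\infty(\text{number of active blocks of $P$ at time $\tau$})\dt .
\]
\end{definition}

The integrand has $O(n)$ constant pieces, so $\Phi(P)$ is computable in polynomial time. Note that $\Phi(\emptyset)=2\sum_Sy_S$, and that adding edges to $P$ never increases the number of active blocks. The next lemma shows that the potential pays for a completion of $P$.

\begin{lemma}\label{lm:complete}
For every $P\subseteq E$, we can find in polynomial time a set $F=\textsc{Complete}(P)$ such that $P\cup F$ is feasible and $c(F)\le\Phi(P)$.
\end{lemma}
\begin{proof}
Scan the edges of $H$ in their order of insertion. Keep an edge if its ends are not yet connected by $P$ and the edges kept so far. The kept edges and $P$ together connect whatever $H$ connects, so they are feasible. Now delete kept edges as long as feasibility is preserved, and let $F$ be the rest. By~\eqref{eq:load},
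\[
c(F)=\int_0^\infty\sum_{S\text{ active at }\tau}|\delta(S)\cap F|\dt .
\]
Fix $\tau$. An edge of $F$ that leaves a component was inserted after time $\tau$. By the scanning rule, these later edges form a forest on the blocks at time $\tau$, with no loops. So the integrand is at most the sum of the degrees of the active blocks in this forest.

An inactive block is a union of components that cut no demand, so it cuts no demand itself. No edge of $P$ leaves it. It therefore cannot have degree one, since its only edge would have been deleted. Thus every inactive block is isolated or has degree at least two. Since the non-isolated nodes of a forest have average degree at most two, the degrees of the active blocks sum to at most twice their number.
\end{proof}

Taking $\eps=0$ and $P=\emptyset$ in Lemma~\ref{lm:complete} and using~\eqref{eq:Y} recovers the classical result.

\begin{corollary}[\cite{AKR95,GW95}]\label{cor:two}
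Steiner Forest has a deterministic polynomial-time $2$-approximation.
\end{corollary}

\subsection{Cores of the Optimal Solution}

The notions in this subsection serve only the analysis. A moat is \emph{single-edge} if exactly one edge of $\OPT$ leaves it, and \emph{multi-edge} if at least two do. Define
\[
L=c(\OPT)-\sum_{S\text{ single-edge}}y_S .
\]
This is the part of $\OPT$ not loaded by single-edge moats. By~\eqref{eq:load},
\begin{equation}\label{eq:multi}
\sum_{S\text{ multi-edge}}|\delta(S)\cap\OPT|\,y_S\le L,
\qquad\text{and hence}\qquad
\sum_{S\text{ multi-edge}}y_S\le \frac L2 .
\end{equation}

For a vertex $v$, let $t_v$ be the first time at which its component is inactive. We call $v$ \emph{alive} at all times $\tau<t_v$. The two ends of a demand are alive as long as they lie in different components, and afterwards they share a component. In particular, they have the same value of $t$.

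\begin{definition}[Core]
For a tree $C$ of $\OPT$, let $t_C$ be the largest $t_v$ over the terminals of $C$. The \emph{core} $X_C$ consists of the terminals of $C$ attaining it, and $T_C$ is the minimal subtree of $C$ containing $X_C$. Let $r_C$ be the first time at which $X_C$ lies in one component, or $t_C$ if that is earlier. A terminal is \emph{non-core} if it lies in no core, and a demand is \emph{core} or \emph{non-core} according to its ends. We set
\[
W=\sum_Cc(T_C),\qquad R=\sum_Cr_C,
\]
and let $g$ be the total growth of the moats that cut some demand but no non-core demand.
\end{definition}

Two facts follow from the definition.
\begin{itemize}
\item[(F1)] At each time $\tau<r_C$, at least two components meet $X_C$, and all of them are active and cross $T_C$. Moreover, a component can cut a core demand of $C$ only at such a time.
\item[(F2)] A component containing an alive non-core terminal $v$ of $C$ is disjoint from $X_C$. Indeed, a vertex $u\in X_C$ in it would be alive too, as $t_u>t_v$. The two would share a component from then on, which gives $t_u=t_v$.
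\end{itemize}

We first show that the trees $T_C$ are paid for by $g$, up to the error $L$.

\begin{lemma}\label{lm:core-single}
If a single-edge moat $S$ crosses $T_C$, then $\sep(S)$ is a nonempty set of core demands of $C$. Consequently, $W\le g+L$.
\end{lemma}
\begin{proof}
Let $e\in T_C$ be the edge leaving $S$. By Lemma~\ref{lm:single}, $\sep(S)$ is a nonempty set of demands of $C$. The moat contains one side of $T_C-e$, and hence a vertex of $X_C$. If it cut a non-core demand, it would also contain an alive non-core terminal of $C$ while growing, contrary to (F2).

Thus single-edge moats put a total load of at most $g$ on the trees $T_C$. The remaining cost of these trees is at most $L$.
\end{proof}

The next lemma is the reason for the budgets. It shows that $L$ is small and $g$ is large when $Y$ is close to $c(\OPT)$.

\begin{lemma}\label{lm:core-large}
Let $\Delta=c(\OPT)-Y$. Then $L\le2\Delta$ and $Y-g\le\Delta/(2\eps)$.
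\end{lemma}
\begin{proof}
Call a component \emph{marked} while it contains an alive non-core terminal. Every moat that cuts a non-core demand is marked while it grows, so marked components earn at least $\eps(Y-g)$. A mark persists through merges until the component becomes inactive, and at that point its budget is empty. Hence all of these earnings are spent by marked components. So the total growth $z$ of marked components that cut no demand satisfies $z\ge\eps(Y-g)$.

By (F2), such a component contains a terminal of some tree $C$ and misses $X_C$, so it crosses $\OPT$. By Lemma~\ref{lm:single}, it is multi-edge. Thus $z\le L/2$ by~\eqref{eq:multi}. The moats counted in $Y$ and in $z$ are distinct, and all of them cross $\OPT$, so
\[
Y+z\le\sum_{S\text{ single-edge}}y_S+\sum_{S\text{ multi-edge}}y_S\le c(\OPT)-\frac L2 .
\]
We conclude that $\Delta\ge L/2+z\ge2z\ge2\eps(Y-g)$, which gives both claims.
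\end{proof}

\section{Local Search}\label{sec:local}

In this section, we show that $\LS$ is cheap when $R$ is small compared to $g$.

\subsection{Algorithm}

For a set $K$ of two or three terminals, the \emph{claw} $Q_K$ is a cheapest tree containing $K$, if there is one. It consists of shortest paths from one center, so we find it by trying all centers. Starting from $P=\emptyset$, the loop in Line~\ref{line:while} adds any claw that lowers $\Phi(P)$ by more than $(1+\beta)$ times its cost. From now on, $P$ denotes the final set, and $\Gamma=\Phi(\emptyset)-\Phi(P)\ge0$ is the total drop.

\begin{lemma}\label{lm:ls}
The solution $\LS$ is feasible, is found in polynomial time, and satisfies
\[
c(\LS)\le2(1+\eps)Y-\frac{\beta}{1+\beta}\,\Gamma .
\]
\end{lemma}
\begin{proof}
The potential depends only on which vertices $P$ connects. Each iteration therefore connects a new pair, and there are fewer than $n$ iterations. Summing the loop condition gives $c(P)\le\Gamma/(1+\beta)$. By Lemma~\ref{lm:complete}, the completion costs at most $\Phi(\emptyset)-\Gamma$, and $\Phi(\emptyset)\le2(1+\eps)Y$ by~\eqref{eq:Y}.
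\end{proof}

\subsection{Covering a Tree with Claws}

A family $\mathcal K$ of subsets of $X$ \emph{connects} $X$ if the hypergraph $(X,\mathcal K)$ is connected. The next lemma is Zelikovsky's $5/3$ bound~\cite{Zel93}, with an additional saving on one path.

\begin{lemma}\label{lm:triples}
Let $T$ be a tree in $G$ containing a set $X$ of terminals, and let $h$ be the cost of the path in $T$ between two distinct $x,x'\in X$. Then some family $\mathcal K$ of two- and three-element subsets of $X$ connects $X$ and satisfies
\[
\sum_{K\in\mathcal K}c(Q_K)\le\frac{5c(T)-2h}{3}.
\]
\end{lemma}
\begin{proof}
By splitting vertices with zero-cost edges, and deleting or bypassing superfluous vertices, we may assume that $T$ is a rooted tree with leaf set $X$, that every inner vertex has two children, and that the root lies on the $x$--$x'$ path. For each vertex $q$, let $\sigma(q)$ be a nearest leaf in its subtree, and let $\phi(q)$ be the distance to it. Ties are broken so that an inner vertex inherits $\sigma$ from a child. Let $A$ be the sum of $\phi(q)$ over all inner vertices other than the root.

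To each inner vertex $q$ with children $u$ and $v$, assign the pair $\{\sigma(u),\sigma(v)\}$, joined by its path through $q$. By induction from the leaves, these pairs connect $X$. Each non-root vertex $u$ contributes its parent edge and $\phi(u)$ to these paths, so they cost $c(T)+A$ in total.

If an inner vertex $q$ has parent $p$, then the paths of $p$ and $q$ share the segment from $q$ to $\sigma(q)$. Replacing their two pairs by the union, which is a triple, preserves connectivity and saves $\phi(q)$. The inner vertices form a tree of maximum degree at most three, whose edges split into three matchings. Making the replacements along the best matching saves at least $A/3$, and leaves a cost of at most $c(T)+2A/3$.

It remains to show that $A\le c(T)-h$. At each inner non-root vertex, call one child \emph{main}, choosing the child on the $x$--$x'$ path if there is one. From each such vertex $q$, step to the other child and then follow main children down to a leaf. This path costs at least $\phi(q)$. These paths are edge-disjoint from each other and from the $x$--$x'$ path, which proves the claim.
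\end{proof}

\subsection{Cost Analysis of $\LS$}

We now apply the stopping condition to the claws that cover each core.

\begin{lemma}\label{lm:drop}
We have $\Gamma\ge2g-(1+\beta)\,\dfrac{5W+2R}{3}$.
\end{lemma}
\begin{proof}
Fix a tree $C$. For $K\subseteq X_C$, let $n_K(\tau)$ be the number of blocks of $P$ that meet $K$ at time $\tau$. For $\tau<r_C$, these blocks are active by (F1). If $K$ has two or three elements, then adding $Q_K$ merges them into one block. Since the search has stopped,
\begin{equation}\label{eq:claw}
2\int_0^{r_C}(n_K(\tau)-1)\dt\le\Phi(P)-\Phi(P\cup Q_K)\le(1+\beta)\,c(Q_K).
\end{equation}
Components only merge, so some distinct $x,x'\in X_C$ lie in different components throughout $[0,r_C)$. Both components are active and cross the $x$--$x'$ path of $T_C$. By~\eqref{eq:load}, this path costs at least $2r_C$. Let $\mathcal K$ be the family given by Lemma~\ref{lm:triples} for $T_C$, $X_C$, $x$, and $x'$. As $\mathcal K$ connects $X_C$, we have $n_{X_C}-1\le\sum_{K\in\mathcal K}(n_K-1)$ at all times. Summing~\eqref{eq:claw} over $\mathcal K$ gives
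\begin{equation}\label{eq:tree}
2\int_0^{r_C}n_{X_C}(\tau)\dt\le2r_C+(1+\beta)\frac{5c(T_C)-4r_C}{3}\le(1+\beta)\frac{5c(T_C)+2r_C}{3}.
\end{equation}

Now consider an active block at time $\tau$, and choose an active component inside it. If this component is a moat counted in $g$, then it cuts a core demand of some $C$. In that case the block meets $X_C$, and $\tau<r_C$ by (F1). All other moats have total growth $\Phi(\emptyset)/2-g$. Therefore
\[
\Phi(P)\le\Phi(\emptyset)-2g+\sum_C2\int_0^{r_C}n_{X_C}(\tau)\dt ,
\]
and~\eqref{eq:tree} completes the proof.
\end{proof}

\section{Autarkic Pairs}\label{sec:pairs}

In this section, we show that $\AP$ is cheap when $R$ is large compared to $W$.

\subsection{Algorithm}

\begin{definition}[Autarkic Set]
For a nonempty set $D$ of demands, let
\[
Y_D=\sum_{S:\,\sep(S)=D}y_S\qquad\text{and}\qquad\ell_D=\max_{\{u,v\}\in D}\dist(u,v).
\]
The \emph{profit} of $D$ is $2Y_D-\ell_D$, and $D$ is \emph{autarkic} if its profit is positive. Let $\Pi$ be the total profit of all autarkic sets.
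\end{definition}

For each autarkic set, we buy a shortest path for one of its demands. Let $P'$ be the union of these paths. We set the costs in $P'$ to zero, run the algorithm of Corollary~\ref{cor:two}, and add $P'$ to its output to obtain the feasible solution $\AP$. Every autarkic set equals $\sep(S)$ for some moat $S$, so this takes polynomial time.

\begin{lemma}\label{lm:disjoint}
The autarkic sets are pairwise disjoint.
\end{lemma}
\begin{proof}
Suppose that $\{u,v\}$ lies in two autarkic sets $D\ne D'$. The moats counted in $Y_D$ and $Y_{D'}$ are distinct, and all of them cross a shortest $u$--$v$ path. By~\eqref{eq:load}, $\dist(u,v)\ge Y_D+Y_{D'}>(\ell_D+\ell_{D'})/2\ge\dist(u,v)$, a contradiction.
\end{proof}

\subsection{Cost Analysis of $\AP$}

We first show that the profit is realized, up to the error $L$.

\begin{lemma}\label{lm:ap}
We have $c(\AP)\le2c(\OPT)+L-\Pi$.
\end{lemma}
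\begin{proof}
For each autarkic set $D$, delete from $\OPT$ the edges $E_D=\{e\in\OPT: D_e=D\}$. We claim that the remaining edges, together with $P'$, are feasible.

Consider a demand whose path loses an edge of $E_D$, so that the demand belongs to $D$. The path of every demand in $D$ contains all of $E_D$, and by Lemma~\ref{lm:disjoint} it loses no other edge. Let $a$ and $a'$ be the ends of the minimal path in $\OPT$ containing $E_D$. Then every demand of $D$ still has one end connected to $a$ and the other connected to $a'$. One of these demands is connected by $P'$. Hence $a$ is connected to $a'$, and so all demands of $D$ are satisfied.

By Lemma~\ref{lm:single}, every single-edge moat with $\sep(S)=D$ crosses $E_D$. All other moats counted in $Y_D$ are multi-edge. By~\eqref{eq:load} and~\eqref{eq:multi}, the deleted edges cost at least $\sum_DY_D-L/2$, where the sum ranges over autarkic sets. Since $c(P')\le\sum_D\ell_D$, we obtain
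\[
c(\AP)\le\sum_D\ell_D+2\Big(c(\OPT)-\sum_DY_D+\frac L2\Big)=2c(\OPT)+L-\Pi.\qedhere
\]
\end{proof}

Next, we find profit in the cores that stay split for a long time.

\begin{lemma}\label{lm:profit}
We have $\Pi\ge12R-5W-2L$.
\end{lemma}
\begin{proof}
Fix a tree $C$. Let $p_C$ be the amount of time in $[0,r_C)$ during which exactly two components meet $X_C$. At all other times in $[0,r_C)$ there are at least three. By (F1) and~\eqref{eq:load},
\[
c(T_C)\ge2p_C+3(r_C-p_C),\qquad\text{that is,}\qquad p_C\ge3r_C-c(T_C).
\]
Let $m_C$ be the total growth of the multi-edge moats crossing $T_C$. The trees $T_C$ are edge-disjoint, so $\sum_Cm_C\le L$ by~\eqref{eq:multi}.

Suppose that $2p_C>m_C$. Components only merge, so whenever exactly two of them meet $X_C$, they split it in the same way. Let $D_C$ be the set of core demands of $C$ that this split separates. The two components grow by $2p_C$ in total before time $r_C$, and at least $2p_C-m_C>0$ of this growth belongs to single-edge moats. By Lemma~\ref{lm:core-single}, each of these moats has $\sep(S)=D_C\ne\emptyset$. Since $\ell_{D_C}\le c(T_C)$, the profit of $D_C$ is at least $4p_C-2m_C-c(T_C)$.

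If instead $2p_C\le m_C$, this last expression is at most zero. The sets $D_C$ are distinct, and $\Pi$ is the sum of all positive profits. Therefore
\[
\Pi\ge\sum_C\big(4p_C-2m_C-c(T_C)\big)\ge12R-5W-2L.\qedhere
\]
\end{proof}

\section{Approximation for Steiner Forest: Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that Algorithm~\ref{alg:main} is deterministic, runs in polynomial time, and builds two feasible solutions. If $c(\OPT)=0$, then $c(\LS)=0$ by~\eqref{eq:Y} and Lemma~\ref{lm:ls}. Otherwise, scale the costs so that $c(\OPT)=1$. Recall that $\eps=10^{-5}$ and $\beta=1/100$. We show that one of the two solutions costs at most $2-\eps$.

If $Y\le1-3\eps/2$, then Lemma~\ref{lm:ls} gives $c(\LS)\le2(1+\eps)(1-3\eps/2)\le2-\eps$. So assume that $Y>1-3\eps/2$. Lemmas~\ref{lm:core-large} and~\ref{lm:core-single} then give
\[
L<3\eps,\qquad g>Y-\tfrac34>0.24,\qquad W\le g+3\eps\le1.001\,g .
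\]
If $R\ge0.43\,g$, then
\begin{align*}
c(\AP)&\le2+3L+5W-12R\tag{Lemmas~\ref{lm:ap} and~\ref{lm:profit}}\\
&\le2+9\eps+(5.005-5.16)\,g\\
&<2-\eps .
\end{align*}
If $R<0.43\,g$, then Lemma~\ref{lm:drop} gives
\[
\Gamma\ge\Big(2-1.01\cdot\frac{5.005+0.86}{3}\Big)g>0.025\,g>0.006 .
\]
Since $Y\le1$, Lemma~\ref{lm:ls} yields
\[
c(\LS)\le2+2\eps-\frac{0.006}{101}<2-\eps.\qedhere
\]
\end{proof}

\end{document}
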